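\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\sr}{\hat{r}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The size-Ramsey number of powers of paths: a short proof]{A short proof that powers of paths have linear size-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size-Ramsey number of a graph $F$ is the least number of edges in a graph that contains a monochromatic copy of $F$ under every $2$-colouring of its edges. Clemens, Jenssen, Kohayakawa, Morrison, Mota, Reding and Roberts proved that, for fixed $k$, the $k$th power of the $n$-vertex path has size-Ramsey number $O(n)$. We give a short proof in which the only quoted result is Ramsey's theorem. Two applications of the pigeonhole principle reduce the problem to finding an ordinary path in a dense subgraph of a union of random matchings. The same argument works for any number of colours, and for tight paths in hypergraphs.
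\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For graphs $G$ and $F$, we write $G\to(F)_q$ if, however the edges of $G$ are coloured with $q$ colours, some colour class contains a copy of $F$. Ramsey's theorem~\cite{Ra} guarantees that such a $G$ exists for every $F$ and $q$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} asked how few edges it can have. This leads to the \emph{$q$-colour size-Ramsey number}
\[
\sr_q(F):=\min\{|E(G)|\colon G\to(F)_q\}.
\]

Beck~\cite{Be} showed that $\sr_q(P_n)=O(n)$ for the $n$-vertex path $P_n$, and Alon and Chung~\cite{AC} obtained this bound with an explicit graph. Linear bounds followed for trees of bounded degree~\cite{FP} and for cycles~\cite{HKL}. They do not extend to all graphs of bounded degree, as R\"odl and Szemer\'edi~\cite{RS} showed.

The \emph{$k$th power} $P_n^k$ of the path has vertices $1,\dots,n$, two of which are adjacent when they differ by at most $k$. Conlon asked whether its size-Ramsey number is linear. Clemens, Jenssen, Kohayakawa, Morrison, Mota, Reding and Roberts~\cite{CJKMMRR} proved that it is for two colours, and Han, Jenssen, Kohayakawa, Mota and Roberts~\cite{HJKMR} did so for any number of colours. The purpose of this note is to give a simpler proof of these results.

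\begin{thm}\label{thm:main}
For all fixed integers $k\geq1$ and $q\geq2$, we have $\sr_q(P_n^k)=O(n)$.
\end{thm}

The $k$th power $C_n^k$ of the $n$-vertex cycle is a subgraph of $P_n^{2k}$, so, as noted in~\cite{CJKMMRR,HJKMR}, cycles are covered too.

\begin{cor}
For all fixed integers $k\geq1$ and $q\geq2$, we have $\sr_q(C_n^k)=O(n)$.
\end{cor}

The proof in~\cite{CJKMMRR} works in a blow-up of a power of an expander. It defines an auxiliary colouring on monochromatic cliques and then treats the two colours by different arguments. These use a partition theorem of Pokrovskiy, a search for a path that cycles through $k+1$ given sets, the K\H{o}v\'ari--S\'os--Tur\'an theorem and the local lemma. Kam\v{c}ev, Liebenau, Wood and Yepremyan~\cite{KLWY} adapted this scheme to graphs of bounded degree and treewidth. The multicolour proofs in~\cite{HJKMR,BKMMMMP} add an induction on the number of colours. Letzter, Pokrovskiy and Yepremyan~\cite{LPY} treated tight paths in hypergraphs by an iteration involving ordered forests.

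The proof below needs no blow-up, no case distinction and no induction, and it uses none of the tools just listed. It also gives the theorem of~\cite{LPY} at no extra cost. Let $P_n^{(r)}$ be the \emph{tight path}, whose edges are the sets of $r$ consecutive elements of $\{1,\dots,n\}$, and define $\sr_q$ for $r$-uniform hypergraphs as for graphs.

\begin{thm}[\cite{LPY}]\label{thm:tight}
For all fixed integers $r,q\geq2$, we have $\sr_q(P_n^{(r)})=O(n)$.
\end{thm}

We write $[N]=\{1,\dots,N\}$. Constants implicit in the $O$ notation may depend on $k$, $q$ and $r$, but not on $n$.

Section~\ref{sec:outline} describes the construction and the idea of the proof, and Section~\ref{sec:proof} contains the details. We close with a question in Section~\ref{sec:open}.

\section{Outline of the proof}
\label{sec:outline}

We build two graphs from the same permutations $\pi_1,\dots,\pi_d$ of $[N]$. The first is a union of $d$ perfect matchings.

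\begin{defn}\label{def:H}
Let $H$ be the bipartite multigraph with classes $\{x_1,\dots,x_N\}$ and $\{y_1,\dots,y_N\}$ that has, for each $(u,s)\in[N]\times[d]$, an edge \emph{labelled} $(u,s)$ joining $x_u$ to $y_{\pi_s(u)}$. Parallel edges are always counted separately, so $H$ has $dN$ edges.
\end{defn}

The second graph is the one that we shall colour. It has $R$ layers, with a copy of $H$ between each layer and the next, and every walk across the layers is completed to a clique.

\begin{defn}\label{def:G}
Let $R\geq2$. A \emph{walk} $w$ consists of a start $v_1\in[N]$ and \emph{steps} $s_1,\dots,s_{R-1}\in[d]$. These determine $v_2,\dots,v_R$ by the rule $v_{i+1}=\pi_{s_i}(v_i)$. Put
\[
K(w)=\{(i,v_i)\colon i\in[R]\}.
\]
Let $G$ be the graph on $[R]\times[N]$ in which two distinct vertices are adjacent if some $K(w)$ contains both.
\end{defn}

\begin{fact}\label{fact:edges}
The graph $G$ has at most $\binom R2d^{R-1}N$ edges.
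\end{fact}

\begin{proof}
There are $d^{R-1}N$ walks, and each contributes $\binom R2$ edges.
\end{proof}

We quote one result. For Theorem~\ref{thm:main} only the case $r=2$ is needed.

\begin{thm}[Ramsey~\cite{Ra}]\label{thm:ramsey}
For all positive integers $q$, $r$ and $t\geq r$ there is an integer $R$ such that, in every $q$-colouring of the $r$-subsets of an $R$-element set, there are $t$ elements all of whose $r$-subsets have the same colour.
\end{thm}

Here is the idea. Once $G$ is coloured, every $K(w)$ contains a monochromatic clique on $2k$ vertices. For a constant proportion of the walks, this clique has the same colour and occupies the same layers. We freeze all the steps except one, which separates the first $k$ of these layers from the last $k$. The frozen steps are permutations, so the possible half-cliques are pairwise disjoint, and we may identify them with the vertices of $H$. The monochromatic cliques then become a constant proportion of the edges of $H$. This proportion does not depend on $d$ or $N$, so we can choose $H$ in advance to ensure that these edges contain a long path. The half-cliques along this path form the required power of a path.

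Several of the ingredients have appeared before. The fact that dense subgraphs of suitable sparse graphs contain long paths is due to Beck~\cite{Be}. We include a proof by the depth-first search method of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}, applied much as in Krivelevich~\cite{Kr} and Dudek and Pra{\l}at~\cite{DP}. Powers of expanders have served as host graphs since~\cite{CJKMMRR}, and $G$ is a layered variant of these. Horn, Milans and R\"odl~\cite{HMR} proved that clique blow-ups of bounded degree trees have Ramsey graphs of bounded degree. As we recall it, their argument also applies Ramsey's theorem along short paths in a regular graph, and we claim no novelty for that idea. Dragani\'c and Sudakov~\cite{DS}, working in complete graphs, likewise use the colouring only to produce many cliques of one colour. The step that we have not seen elsewhere is the reduction to Beck's theorem by freezing all but one step of the walk.

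\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin by choosing the permutations so that small sets span few edges of $H$.

\begin{lem}\label{lem:sparse}
Let $m$ and $n$ be positive integers, and put $d=200m^2$ and $N=100mn$. There are permutations $\pi_1,\dots,\pi_d$ of $[N]$ such that every set of at most $2n$ vertices of $H$ spans fewer than $N$ edges.
\end{lem}

\begin{proof}
Choose the permutations uniformly and independently at random, and fix a set $W$ of at most $2n$ vertices. At most $2dn=4mN$ labels $(u,s)$ have $x_u\in W$, so there are at most $\binom{4mN}{N}\leq(4em)^N$ ways to select $N$ of them. A random permutation of $[N]$ maps $\ell$ given points into a given set of size at most $2n$ with probability at most $(2n/N)^\ell$. Hence the $N$ selected labels all satisfy $y_{\pi_s(u)}\in W$ with probability at most $(2n/N)^N=(50m)^{-N}$. There are at most $4^N$ choices for $W$, so the lemma fails with probability at most
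\[
4^N(4em)^N(50m)^{-N}=(16e/50)^N<1.\qedhere
\]
\end{proof}

This property forces long paths in all dense subgraphs of $H$.

\begin{lem}\label{lem:path}
Let $H$ be as in Lemma~\ref{lem:sparse}. Every set of at least $dN/m$ edges of $H$ contains a path on $n$ vertices.
\end{lem}

\begin{proof}
Let $F$ be a spanning subgraph of $H$ with no path on $n$ vertices. Run a depth-first search on $F$. That is, maintain a path $P$, initially empty, and repeat the following until all vertices are \emph{finished}. If $P$ is empty, start it at an unvisited vertex. If the last vertex of $P$ has an unvisited neighbour in $F$, append that neighbour to $P$. Otherwise remove the last vertex from $P$ and declare it finished. At no time does a finished vertex have an unvisited neighbour.

Cut the $2N$ vertices, in the order in which they are finished, into consecutive sets $S_1,\dots,S_{200m}$ of size $n$. Let $Q_i$ be the vertex set of $P$ just after the last vertex of $S_i$ is finished, so $|Q_i|<n$. Consider an edge of $F$, and let $S_i$ contain the end that is finished first. When $S_i$ is completed, the other end has been visited. It is not in an earlier set, so it lies in $S_i\cup Q_i$. Thus each edge of $F$ is spanned by one of the $200m$ sets $S_i\cup Q_i$. By Lemma~\ref{lem:sparse}, $F$ has fewer than $200mN=dN/m$ edges.
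\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq2$. Choose $R$ with $K_R\to(K_{2k})_q$, using Theorem~\ref{thm:ramsey}, and put $m=q\binom R{2k}$. Take $d$, $N$ and $\pi_1,\dots,\pi_d$ from Lemma~\ref{lem:sparse}, and let $H$ and $G$ be as in Definitions~\ref{def:H} and~\ref{def:G}. As $R$, $m$ and $d$ depend only on $k$ and $q$, Fact~\ref{fact:edges} shows that $G$ has $O(n)$ edges.

Colour the edges of $G$ with $q$ colours. For every walk there are a colour and a set $L\subseteq[R]$ of size $2k$ such that $\{(i,v_i)\colon i\in L\}$ is a clique of that colour. There are $m$ possibilities for the colour and the set. So we can fix a colour, say blue, and a set $L$ that work for at least $d^{R-1}N/m$ walks. Call these walks \emph{good}.

Let $j$ be the $k$th smallest element of $L$, and note that $j\leq R-1$. There are $d^{R-2}$ choices for the steps $s_i$ with $i\neq j$, so one choice is shared by at least $dN/m$ good walks. From now on we consider only walks that make this choice. Such a walk is determined by the pair $(v_j,s_j)$, and we identify it with the edge of $H$ that has this label. This edge joins $x_{v_j}$ to $y_{v_{j+1}}$. At least $dN/m$ edges of $H$ are good, so by Lemma~\ref{lem:path} there is a path $z_1\dots z_n$ in $H$ consisting of good edges.

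By composing the fixed steps and their inverses, we obtain permutations $\sigma_1,\dots,\sigma_R$ of $[N]$ such that every walk under consideration satisfies
\[
v_i=\sigma_i(v_j)\quad\text{for }i\leq j,
\qquad
v_i=\sigma_i(v_{j+1})\quad\text{for }i>j.
\]
For $u\in[N]$, define
\[
B(x_u)=\{(i,\sigma_i(u))\colon i\in L,\ i\leq j\},
\qquad
B(y_u)=\{(i,\sigma_i(u))\colon i\in L,\ i>j\}.
\]
These sets have size $k$, and they are pairwise disjoint because each $\sigma_i$ is injective. If a good walk is identified with an edge $xy$ of $H$, then $B(x)\cup B(y)$ is exactly its blue clique $\{(i,v_i)\colon i\in L\}$.

List the vertices of $B(z_1)$, then those of $B(z_2)$, and so on up to $B(z_n)$. Any $k+1$ consecutive vertices in this list lie in some $B(z_\ell)\cup B(z_{\ell+1})$, which is a blue clique. Hence $G$ contains a blue copy of $P_{kn}^k$, and so of $P_n^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
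Put $k=r$, and take $R$ from Theorem~\ref{thm:ramsey} with parameters $q$, $r$ and $t=2k$. Choose $m$, $d$, $N$ and the permutations as above, and let the edges of $G$ be all $r$-subsets of the sets $K(w)$. There are at most $\binom Rrd^{R-1}N=O(n)$ of them. Now repeat the preceding proof, where a blue clique means a set all of whose $r$-subsets are blue edges. Any $r$ consecutive vertices of the final list lie in a blue clique, so the list is a blue tight path on $rn$ vertices.
\end{proof}

Randomness enters only through Lemma~\ref{lem:sparse}, and a spectral expander can be used instead, as in~\cite{AC}. Indeed, let $H$ be any $d$-regular bipartite graph with classes of size $N$ and second largest eigenvalue $\lambda\leq50m$. It is a union of $d$ perfect matchings, and by the expander mixing lemma any $2n$ vertices span at most $dn^2/N+\lambda n\leq52mn<N$ edges.

\section{Open questions}
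\label{sec:open}

For two colours we may take $R=4^{2k}$, and the constant in Theorem~\ref{thm:main} is then doubly exponential in $k$. In the other direction, an observation of Hunter and Sudakov~\cite{HS} on graphs containing many disjoint complete bipartite graphs gives $\sr_2(P_n^k)\geq2^{\Omega(k)}n$ when $n$ is large in terms of $k$. We do not know whether this lower bound has the right form.

\begin{ques}
Is there an absolute constant $C$ such that $\sr_2(P_n^k)\leq C^kn$ for all $k$ and $n$?
\end{ques}

\end{document}
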